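\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}
\newcommand{\gbc}{\pic_0^3(KU)}
\newcommand{\gbcconn}{\pic_1^3(KU)}
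\newcommand{\gbr}{\pic_0^2(KO)}
\newcommand{\gbrconn}{\pic_1^2(KO)}

\title{Symmetric Squares and the $k$-invariants of the Picard Spectra of $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Beardsley, Luecke and Morava describing the first two $k$-invariants of $\pic(KU)$ and $\pic(KO)$. Their sheaf-theoretic models of the unit spectra are replaced by one identity: the symmetric square of the unit $-1$ is the sign line bundle on $B\Sigma_2$. The rest follows from one exact sequence and the Steenrod algebra in degrees at most four. We also show that their two candidates for the second $k$-invariant of $\pic(KO)$ define the same spectrum.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the truncated Picard spectra $\gbc$ and $\gbr$, whose homotopy groups, starting in degree zero, are
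\[
(\ZZ/2,\ \ZZ/2,\ 0,\ \ZZ)\qquad\text{and}\qquad(\ZZ/8,\ \ZZ/2,\ \ZZ/2).
\]
Beardsley, Luecke and Morava \cite{BLM} computed the $k$-invariants of these spectra and deduced that they represent the graded Brauer groups that twist $K$-theory. Our purpose is to give a simpler proof of their computation, which is the following pair of statements. Here $\rho$ is reduction mod $2$ and $\beta$ is the integral Bockstein.

\begin{thmA}
The spectrum $\gbc$ has first $k$-invariant $\Sq^2$. The group $H^4(\pic_0^1(KU);\ZZ)$ is cyclic of order four, and the second $k$-invariant generates it. Each of the two generators restricts to $\beta\Sq^2$ on the connected cover, and each has fiber equivalent to $\gbc$.
\end{thmA}

\begin{thmB}
The spectrum $\gbr$ has first $k$-invariant $\Sq^2\rho$. The group $H^3(\pic_0^1(KO);\ZZ/2)$ is $\ZZ/2\times\ZZ/2$. Exactly two of its elements restrict to $\Sq^2$ on the connected cover, and the second $k$-invariant is one of them. An automorphism of $\pic_0^1(KO)$ exchanges these two elements, so each has fiber equivalent to $\gbr$.
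\end{thmB}

\noindent The last sentence of Theorem B is an addition to the original statement. It removes an ambiguity left open in \cite[\S4.2]{BLM}.

The main point is to show that $\gl_1(KO)[0,1]$ and $\gl_1(KU)[0,2]$ do not split. The square of a point $x$ in an $\EE_\infty$-monoid extends to a map $P(x)$ out of $B\Sigma_2$, and a splitting would make $P(x)$ constant in the truncation. In $K$-theory $P$ is a quadratic function of $x\in\ZZ$. Decomposing a tensor square into symmetric and alternating parts gives
\[
P(x)=\frac{x(x+1)}{2}+\frac{x(x-1)}{2}\,L,
\]
where $L$ is the sign line bundle. Thus $P(-1)=L$. The two truncations record $w_1(L)$ and $c_1(L)$ respectively, and neither class is zero.

The earlier arguments that we know for this step all construct an $\EE_\infty$-map from an auxiliary object into the units or the Picard spectrum. In \cite[\S\S3.2--3.3]{BLM} that object is a sheaf of superlines on manifolds, and the map requires a model of $K$-theory by bundles of $\ZZ/2$-graded complexes. Carmeli and Luecke \cite[\S2]{CL} treat the analogous question for $K(\ZZ)$ using the map $\pic(\ZZ)\to\gl_1K(\ZZ)$, which comes from the multiplicative structure on the $K$-theory of perfect complexes. For $KO$ one can also use the $\EE_\infty$ spin orientation; see \cite[\S2]{DKP} and \cite{Aretz}. Aretz and Stehouwer \cite[Theorems C and 3.69]{AS} identify both truncated Picard spectra with spectra of invertible superalgebras by building a lax symmetric monoidal graded $K$-theory. These methods also yield splittings of the untruncated spectra, which ours does not. For the $k$-invariants, however, no auxiliary object is needed: it is enough to know how $\Sigma_2$ acts on the tensor square of a two-dimensional vector space.

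The remaining step is also shorter. In \cite{BLM} the group $\ZZ/4$ is obtained, by an argument credited to Lawson, from $\pi_2$ of the mod $2$ Moore spectrum, and the real group requires a separate calculation. We read both from the Adem relation $\Sq^2\Sq^2=\Sq^3\Sq^1$.

Several ingredients are borrowed. The operation $P$ on $K$-theory, including its value on negative classes, goes back to Atiyah \cite{Atiyah}, and its addition formula is standard \cite{BMMS}. Detecting the first $k$-invariant by the sign of the twist on $S^1\wedge S^1$ is the argument of \cite[Lemma 4.9]{Sagave} and \cite[\S3.1]{BLM}. That power operations obstruct splittings and strict commutativity is a familiar principle. Fung \cite[Theorem 3.17]{Fung} uses it for the units of $H\FF_p[u]$, and Hui and Luecke \cite{HL} use it for Picard elements, including suspensions of $KO$. The exact sequence \eqref{eq:les} and the change of sign at the end of the proof of Theorem A appear in \cite[\S4.2]{BLM}.

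The proofs of Theorems A and B are complete at the end of Section \ref{sec:second}. We then recover the group laws on the associated cohomology groups and two of the interpretations given in \cite{BLM}. No result of that paper is assumed.

\subsection{Conventions and Notation}

We work in the $\infty$-categories of spaces and spectra. We write $E[a,b]$ for the Postnikov section of $E$ with homotopy in degrees $a$ through $b$, and put $\pic_a^b(R)=\pic(R)[a,b]$. A spectrum with two non-zero homotopy groups \emph{splits} if its $k$-invariant vanishes. Zero homotopy groups are skipped when numbering $k$-invariants, and a stable cohomology operation has the same name as its suspensions. The pair $(R,\FF)$ is always $(KO,\RR)$ or $(KU,\CC)$. Numbered references to papers on the arXiv follow the arXiv versions.

\section{Background}

The connective spectrum $\pic(R)$ corresponds to the $\EE_\infty$-group $\Pic(R)$ of invertible $R$-modules. Its connected cover is $\Sigma\gl_1(R)$, where $\gl_1(R)$ corresponds to the union $\GL_1(R)$ of the invertible components of the multiplicative $\EE_\infty$-monoid $\Omega^\infty R$. We use two standard facts about $K$-theory.

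\begin{enumerate}
\item[(K1)] The groups $\pi_0\pic(KU)$ and $\pi_0\pic(KO)$ are $\ZZ/2$ and $\ZZ/8$ \cite{MS,GL}. Together with $\Omega^\infty KU\simeq\ZZ\times BU$ and $\Omega^\infty KO\simeq\ZZ\times BO$, this gives the homotopy groups listed in the introduction.
\item[(K2)] Let $\Vect_\FF$ be the classifying space of the topological groupoid of finite dimensional $\FF$-vector spaces. The map $\Vect_\FF\to\Omega^\infty R$ that sends a vector bundle to its $K$-theory class is a map of $\EE_\infty$-monoids, for the tensor product on the source and the multiplication on the target.
\end{enumerate}

\noindent Fact (K2) is part of the construction of the $\EE_\infty$-ring $R$, in which one group completes the semiring $\Vect_\FF$ \cite{May,GGN} and inverts the Bott class \cite[Chapter VIII]{EKMM}.

The mod $2$ Steenrod algebra $\mathcal A$ has, in degrees at most four, the basis
\[
1;\quad \Sq^1;\quad \Sq^2;\quad \Sq^3,\ \Sq^2\Sq^1;\quad \Sq^4,\ \Sq^3\Sq^1 .
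\]
We have $\Sq^1\Sq^1=0$, $\Sq^1\Sq^2=\Sq^3$ and $\Sq^2\Sq^2=\Sq^3\Sq^1$. The module $H^*(H\ZZ;\ZZ/2)=\mathcal A/\mathcal A\Sq^1$ has basis $1,\Sq^2,\Sq^3$ in degrees at most three \cite{MT}. For $n$ even, let $\rho\colon H\ZZ/n\to H\ZZ/2$ be the reduction, and let $\delta\colon H\ZZ/n\to\Sigma H\ZZ\to\Sigma H\ZZ/2$ be the Bockstein followed by reduction.

\begin{lem}\label{lem:EM}
Let $n>0$ be even.
\begin{enumerate}
\item[(a)] $H^2(H\ZZ/n;\ZZ/2)$ has basis $\Sq^2\rho$, and $H^3(H\ZZ/n;\ZZ/2)$ has basis $\Sq^3\rho$, $\Sq^2\delta$.
\item[(b)] For $d=2,3,4$ the group $H^d(H\ZZ/2;\ZZ)$ is $0$, $\ZZ/2$, $\ZZ/2$ respectively. The generator for $d=3$ is $\beta\Sq^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $n$ is zero on mod $2$ cohomology, so (a) follows from the short exact sequences
\[
0\to H^{d-1}(H\ZZ;\ZZ/2)\to H^d(H\ZZ/n;\ZZ/2)\to H^d(H\ZZ;\ZZ/2)\to0 .
\]
The group $H^d(H\ZZ/2;\ZZ)$ is killed by $2$. Hence $\beta$ maps $\mathcal A^{d-1}$ onto it, and reduction mod $2$ embeds it in $\mathcal A^d$ with image $\Sq^1\mathcal A^{d-1}$. For $d=2,3,4$ this image is spanned by $0$, $\Sq^3$ and $\Sq^3\Sq^1$ respectively.
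\end{proof}

\section{Non-triviality of $k$-invariants}

In this section we show that none of $\pic_0^1(KO)$, $\pic_0^1(KU)$, $\gbrconn$ and $\gbcconn$ splits. The same test works in all four cases.

\subsection{Symmetric squares}

\begin{defn}
Let $x$ be a point of an $\EE_\infty$-monoid $M$. Its \emph{symmetric square} is the composite
\[
P(x)\colon B\Sigma_2=(\ast\times\ast)_{h\Sigma_2}\xrightarrow{\ x\times x\ }(M\times M)_{h\Sigma_2}\longrightarrow M,
\]
where the second map is the multiplication.
\end{defn}

\noindent The free homotopy class of $P(x)$ depends only on the component of $x$, and $f\circ P(x)\simeq P(f(x))$ for every $\EE_\infty$-map $f$.

\begin{lem}\label{lem:test}
Let $E$ be a spectrum with homotopy only in degrees $0$ and $m>0$. If $E$ splits, then $P(x)$ is homotopic to a constant map for every $x\in\Omega^\infty E$.
\end{lem}

\begin{proof}
A section of $E\to H\pi_0E$ gives an $\EE_\infty$-map $\pi_0E\to\Omega^\infty E$ that meets every component. By naturality $P(x)$ factors through the discrete space $\pi_0E$, and $B\Sigma_2$ is connected.
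\end{proof}

\begin{prop}\label{prop:bottom}
The spectra $\pic_0^1(KO)$ and $\pic_0^1(KU)$ do not split.
\end{prop}

\begin{proof}
The map $P(\Sigma R)\colon B\Sigma_2\to\Pic(R)$ sends the generator of $\pi_1B\Sigma_2$ to the twist automorphism of $\Sigma R\otimes_R\Sigma R$. This is $-1\in(\pi_0R)^\times=\{\pm1\}$, because the twist on $S^1\wedge S^1$ has degree $-1$. So $P(\Sigma R)$ is non-trivial on $\pi_1$, and remains so in $\Pic(R)[0,1]$. Apply Lemma \ref{lem:test}.
\end{proof}

\subsection{The symmetric square of $-1$}

Now take $M=\Omega^\infty R$ under multiplication, so that $P$ is a function from $\pi_0R=\ZZ$ to $R^0(B\Sigma_2)$. Let $L=L_\FF$ be the $\FF$-line bundle on $B\Sigma_2$ given by the sign representation.

\begin{lem}\label{lem:sign}
In $R^0(B\Sigma_2)$ we have $P(-1)=L$.
\end{lem}

\begin{proof}
We first recall why $P$ is quadratic. For a spectrum $X$ put $D(X)=(X\otimes X)_{h\Sigma_2}$. For $x\colon\sph\to R$, the class $P(x)$ is by adjunction the composite $\Sigma^\infty_+B\Sigma_2=D(\sph)\to D(R)\to R$. Expanding the tensor square gives
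\[
D(\sph\oplus\sph)\simeq D(\sph)\oplus(\sph\otimes\sph)\oplus D(\sph).
\]
The diagonal $\sph\to\sph\oplus\sph$ is a section of both projections, so $D$ takes it to a map with components $(\id,t,\id)$ for some $t\colon D(\sph)\to\sph$. The map $D(\sph\oplus\sph)\to D(R)\to R$ induced by $(x,y)\colon\sph\oplus\sph\to R$ has components $(P(x),xy,P(y))$. Composing, and writing $t$ also for its image in $R^0(B\Sigma_2)$, we get
\[
P(x+y)=P(x)+P(y)+xy\,t .
\]
Since $P(0)=0$ and $P(1)=1$, the cases $(x,y)=(1,1)$ and $(1,-1)$ read $P(2)=2+t$ and $0=1+P(-1)-t$. Therefore $P(-1)=P(2)-3$.

By (K2), $P(2)$ is the class of the bundle given by the representation $\FF^2\otimes\FF^2$, on which $\Sigma_2$ exchanges the factors. The symmetric tensors have dimension three and the alternating tensors have dimension one. So $P(2)=3+L$.
\end{proof}

\begin{prop}\label{prop:top}
The spectra $\gbrconn$ and $\gbcconn$ do not split.
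\end{prop}

\begin{proof}
These are the suspensions of $\gl_1(KO)[0,1]$ and $\gl_1(KU)[0,2]$. The map $P(-1)$ lands in the identity component of $\GL_1(R)$, which as a space is $\{1\}\times BO$ or $\{1\}\times BU$. On this component the truncation maps are
\[
w_1\colon BO\to K(\ZZ/2,1)\qquad\text{and}\qquad c_1\colon BU\to K(\ZZ,2).
\]
By Lemma \ref{lem:sign}, the symmetric square of $-1$ in the truncation is therefore $w_1(L_\RR)$ or $c_1(L_\CC)$. The first is the generator $w$ of $H^*(B\Sigma_2;\ZZ/2)=\ZZ/2[w]$. The second reduces mod $2$ to $w_2(L_\RR\oplus L_\RR)=w^2$. Both are non-zero, so Lemma \ref{lem:test} applies.
\end{proof}

\section{Computations of $k$-invariants}

We now name the four non-zero classes just found, and then assemble them.

\subsection{First $k$-invariants}

\begin{cor}\label{cor:first}
The $k$-invariants of $\pic_0^1(KU)$, $\pic_0^1(KO)$, $\gbcconn$ and $\gbrconn$ are $\Sq^2$, $\Sq^2\rho$, $\beta\Sq^2$ and $\Sq^2$ respectively.
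\end{cor}

\begin{proof}
They are non-zero by Propositions \ref{prop:bottom} and \ref{prop:top}. By Lemma \ref{lem:EM}, each lies in a group of order two generated by the stated class.
\end{proof}

\subsection{Second $k$-invariants}\label{sec:second}

For $n=2,8$ define $Q_n$ by the cofiber sequence
\[
\Sigma H\ZZ/2\xrightarrow{\ i\ }Q_n\xrightarrow{\ p\ }H\ZZ/n\xrightarrow{\Sq^2\rho}\Sigma^2H\ZZ/2 .
\]
Corollary \ref{cor:first} proves the first sentences of Theorems A and B, and identifies $Q_2$ with $\pic_0^1(KU)$ and $Q_8$ with $\pic_0^1(KO)$. The second $k$-invariants are then classes $k_U\in H^4(Q_2;\ZZ)$ and $k_O\in H^3(Q_8;\ZZ/2)$. Their restrictions along $i$ are the $k$-invariants of the connected covers, so
\begin{equation}\label{eq:restrict}
k_U\circ i=\beta\Sq^2,\qquad k_O\circ i=\Sq^2 .
\end{equation}
For any Abelian group $A$ there is an exact sequence
\begin{equation}\label{eq:les}
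\begin{split}
H^{d-2}(H\ZZ/2;A)\to H^d(H\ZZ/n;A)&\xrightarrow{p^*}H^d(Q_n;A)\\
&\xrightarrow{i^*}H^{d-1}(H\ZZ/2;A)\to H^{d+1}(H\ZZ/n;A),
\end{split}
\end{equation}
whose first and last maps are $\theta\mapsto\theta\Sq^2\rho$.

\begin{lem}\label{lem:H3}
We have $H^3(Q_2;\ZZ/2)\cong\ZZ/2$ and $H^3(Q_8;\ZZ/2)\cong\ZZ/2\times\ZZ/2$. In both groups the kernel of $i^*$ has order two and is generated by $\Sq^2\delta p$.
\end{lem}

\begin{proof}
Take $d=3$ and $A=\ZZ/2$ in \eqref{eq:les}. The first map sends the generator $\Sq^1$ to $\Sq^3\rho$. By Lemma \ref{lem:EM}(a) its cokernel is $\ZZ/2$, generated by $\Sq^2\delta$. The last map sends the generator $\Sq^2$ to $\Sq^2\Sq^2\rho=\Sq^3\Sq^1\rho$. This is non-zero for $n=2$, where $\rho=\id$. It is zero for $n=8$, where $\rho$ lifts to $H\ZZ/4$ and so $\Sq^1\rho=0$. Hence the $\ZZ/2$-vector space $H^3(Q_n;\ZZ/2)$ has dimension one for $n=2$ and two for $n=8$.
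\end{proof}

\begin{proof}[Proof of Theorem A]
Take $n=2$, $d=4$ and $A=\ZZ$ in \eqref{eq:les}. By Lemma \ref{lem:EM}(b) we obtain an exact sequence
\[
0\to\ZZ/2\to H^4(Q_2;\ZZ)\xrightarrow{i^*}\ZZ/2\{\beta\Sq^2\},
\]
and $i^*$ is onto by \eqref{eq:restrict}. So $H^4(Q_2;\ZZ)$ has order four. Its elements killed by $2$ are Bocksteins of classes in $H^3(Q_2;\ZZ/2)$, so by Lemma \ref{lem:H3} there are at most two of them. The group is therefore cyclic. Its generators are the two elements outside the kernel of $i^*$, namely $\pm k_U$, and both restrict to $\beta\Sq^2$. They differ by the automorphism $-1$ of $\Sigma^4H\ZZ$, so their fibers are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem B]
Lemma \ref{lem:H3} gives the group. Together with \eqref{eq:restrict}, it shows that exactly two classes restrict to $\Sq^2$, namely $k_O$ and $k_O+\Sq^2\delta p$. Consider
\[
\varphi=\id+i\delta p\colon Q_8\to Q_8 .
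\]
The map $\delta\colon H\ZZ/8\to\Sigma H\ZZ/2$ is zero on homotopy groups, so $\varphi$ is an equivalence. If $k\circ i=\Sq^2$, then $k\circ\varphi=k+\Sq^2\delta p$. Thus $\varphi$ exchanges the two classes and induces an equivalence between their fibers.
\end{proof}

\begin{cor}\label{cor:recognition}
Let $E$ be a spectrum with the same homotopy groups as $\gbc$, respectively $\gbr$. If neither $E[0,1]$ nor $E[1,3]$ splits, then $E$ is equivalent to $\gbc$, respectively $\gbr$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:EM}, $E[0,1]$ is $Q_2$, respectively $Q_8$, and the second $k$-invariant of $E$ restricts to $\beta\Sq^2$, respectively $\Sq^2$. We have just identified the fiber of every such class.
\end{proof}

\noindent A related uniqueness statement for $ko$-modules is \cite[Lemma 3.47]{DYY}.

\subsection{Group structures}

The group laws of \cite[\S4.3]{BLM} follow from Corollary \ref{cor:first} and the Whitney sum formula.

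\begin{prop}\label{prop:laws}
For a CW-complex $X$ there are natural bijections
\begin{align*}
\gbr^0(X)&\cong H^0(X;\ZZ/8)\times H^1(X;\ZZ/2)\times H^2(X;\ZZ/2),\\
\gbc^0(X)&\cong H^0(X;\ZZ/2)\times H^1(X;\ZZ/2)\times H^3(X;\ZZ).
\end{align*}
The sum of $(a,b,c)$ and $(a',b',c')$ is $(a+a',b+b',c+c'+b\cup b')$ in the first case and $(a+a',b+b',c+c'+\beta(b\cup b'))$ in the second.
\end{prop}

\begin{proof}
The locally constant maps form a subgroup that splits off the factor $H^0$. It therefore suffices to treat $\gbrconn$ and $\gbcconn$.

The classes $(w_1,w_2)$ identify $\Omega^\infty(ko[1,2])=BO[0,2]$ with $K(\ZZ/2,1)\times K(\ZZ/2,2)$. By the Whitney formula, addition in $ko[1,2]^0(X)$ is
\[
(b,c)+(b',c')=(b+b',c+c'+b\cup b').
\]
For $X=B\Sigma_2$ the element $(w,0)$ has order four, so $ko[1,2]$ does not split. Its $k$-invariant is thus $\Sq^2$, and $ko[1,2]\simeq\gbrconn$. This proves the real case.

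By Corollary \ref{cor:first} there is a map $f\colon\gbrconn\to\gbcconn$ over $\Sigma H\ZZ/2$ that induces $\beta\colon\Sigma^2H\ZZ/2\to\Sigma^3H\ZZ$ on fibers. In the exact sequence
\[
H^0(X;\ZZ/2)\xrightarrow{\beta\Sq^2}H^3(X;\ZZ)\xrightarrow{\ j\ }\gbcconn^0(X)\to H^1(X;\ZZ/2)
\]
the first map is zero, as $\Sq^2$ vanishes on $H^0$ of a space. The last map has the set-theoretic section $s(b)=f(b,0)$. So $(b,c)\mapsto s(b)+j(c)$ is a bijection. Applying $f$ to $(b,0)+(b',0)=(b+b',0)+(0,b\cup b')$ gives $s(b)+s(b')=s(b+b')+j\beta(b\cup b')$, as required.
\end{proof}

\section{What the Truncations Represent}

We close by deducing two of the interpretations found in \cite[\S5]{BLM}.

\subsection{Brauer Groups}

For a finite complex $X$, Donovan and Karoubi \cite{DK} show that the real and complex graded Brauer groups of $X$ are the groups of triples in Proposition \ref{prop:laws}, with $c$ required to be torsion in the complex case. In that case $4(a,b,c)=(0,0,4c)$, so a triple is torsion exactly when $c$ is. This gives the following.

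\begin{cor}
The real graded Brauer group of a finite complex $X$ is isomorphic to $\gbr^0(X)$. The complex one is isomorphic to the torsion subgroup of $\gbc^0(X)$.
\end{cor}

\subsection{Anderson Duals}

Anderson duality $I_\ZZ$ is an exact contravariant involution on spectra with finitely generated homotopy groups. It fixes $H\ZZ$, and for $A$ finite it takes $HA$ to $\Sigma^{-1}H\Hom(A,\mathbb{Q}/\ZZ)$ \cite{HS}.

\begin{cor}
There are equivalences
\[
\gbc\simeq\Sigma^3I_\ZZ(\sph[0,2])\qquad\text{and}\qquad\gbr\simeq\Sigma^4I_\ZZ(\sph_{(2)}[1,3]).
\]
\end{cor}

\begin{proof}
The groups $\pi_0\sph,\dots,\pi_3\sph$ are $\ZZ,\ZZ/2,\ZZ/2,\ZZ/24$, so the right hand sides have the required homotopy groups. Since $\eta$, $\eta^2$ and $\eta^3$ are non-zero, none of $\sph[0,1]$, $\sph[1,2]$ and $\sph_{(2)}[2,3]$ splits. Their duals do not split either, because $I_\ZZ$ is an involution. Now apply Corollary \ref{cor:recognition}.
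\end{proof}

\begin{rmk}
The first equivalence is proved in \cite[\S5.5]{BLM}. The second is a truncated variant of a conjecture made there. It does not extend to degree four, since $\pi_4\pic(KO)=\pi_3KO=0$ while $\pi_4\Sigma^4I_\ZZ(\sph)=\ZZ$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Aretz} D. Aretz, \emph{Morita equivalence and the $\EE_\infty$-Spin orientation}, arXiv:2611.37455.

\bibitem{AS} D. Aretz and L. Stehouwer, \emph{Super $K$-theory and group completion}, arXiv:2609.02407.

\bibitem{Atiyah} M. F. Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. Oxford (2) \textbf{17} (1966), 165--193.

\bibitem{BLM} J. Beardsley, K. Luecke and J. Morava, \emph{Brauer--Wall groups and truncated Picard spectra of $K$-theory}, Algebr. Geom. Topol. \textbf{26} (2026), 1749--1780; arXiv:2306.10112.

\bibitem{BMMS} R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

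\bibitem{CL} S. Carmeli and K. Luecke, \emph{The spectrum of units of algebraic $K$-theory}, arXiv:2410.10126.

\bibitem{DKP} A. Debray, C. Krulewski and N. Pacheco-Tallaj, \emph{A tale of two periodicities}, arXiv:2611.10243.

\bibitem{DYY} A. Debray, W. Ye and M. Yu, \emph{An Atiyah--Hirzebruch to Adams map and the hastened Adams spectral sequence for supercohomology}, arXiv:2611.24725.

\bibitem{DK} P. Donovan and M. Karoubi, \emph{Graded Brauer groups and $K$-theory with local coefficients}, Publ. Math. IH\'ES \textbf{38} (1970), 5--25.

\bibitem{EKMM} A. D. Elmendorf, I. Kriz, M. A. Mandell and J. P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem{Fung} J. H. Fung, \emph{Strict units of commutative ring spectra}, arXiv:1911.11850.

\bibitem{GGN} D. Gepner, M. Groth and T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015), 3107--3153.

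\bibitem{GL} D. Gepner and T. Lawson, \emph{Brauer groups and Galois cohomology of commutative ring spectra}, Compos. Math. \textbf{157} (2021), 1211--1264.

\bibitem{HS} D. Heard and V. Stojanoska, \emph{$K$-theory, reality, and duality}, J. K-Theory \textbf{14} (2014), 526--555.

\bibitem{HL} L. Hui and K. Luecke, \emph{Structured Picard elements}, arXiv:2612.18681.

\bibitem{MS} A. Mathew and V. Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. \textbf{20} (2016), 3133--3217.

\bibitem{May} J. P. May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, with contributions by F. Quinn, N. Ray and J. Tornehave, Lecture Notes in Math. 577, Springer, 1977.

\bibitem{MT} R. E. Mosher and M. C. Tangora, \emph{Cohomology operations and applications in homotopy theory}, Harper \& Row, 1968.

\bibitem{Sagave} S. Sagave, \emph{Spectra of units for periodic ring spectra and group completion of graded $E_\infty$ spaces}, Algebr. Geom. Topol. \textbf{16} (2016), 1203--1251; arXiv:1111.6731.

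\end{thebibliography}

\end{document}
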